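\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Xc}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\mass}{\mathbf M}
\newcommand{\BB}{\mathbf B}
\newcommand{\bb}{\mathsf b}
\newcommand{\hh}{\mathsf h}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\rstr}{\mathbin{\llcorner}}
\DeclareMathOperator{\RCD}{RCD}
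\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Integral current structures and a sharp flat estimate]{Integral Current Structures under a Lower Ricci Bound and a Sharp Estimate for the Intrinsic Flat Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact $\RCD(K,n)$ space $(X,d,\Hm^n)$, and in particular every compact Alexandrov space, is an integral current space of weight one. The space may have boundary and need not be orientable. For oriented spaces of diameter at most $D$ we prove that, after a choice of sign, the intrinsic flat distance is at most $C(n,K,D)$ times the Gromov--Hausdorff distance. We also prove a version of this estimate without orientability. The linear rate is optimal, and no lower volume bound is needed.
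\end{abstract}
\maketitle

\section{Introduction}

The Gromov--Hausdorff distance $d_{GH}$ and the intrinsic flat distance $\dF$ of Sormani and Wenger \cite{SW} compare spaces in different ways. The first sees only distances. The second, which rests on the currents of Federer--Fleming \cite{FF} and Ambrosio--Kirchheim \cite{AK}, measures the volume of a filling, and it is defined only once each space has been given an integral current.

Jaramillo, Perales, Rajan, Searle and Siffert \cite{JPRSS} asked which Alexandrov spaces carry such a current. They constructed one of weight one on each closed oriented Alexandrov space. Using a theorem of Li and Perales \cite{LP}, they deduced that non-collapsing sequences of these spaces subconverge to the same limit in both senses. We answer their question for all compact Alexandrov spaces, and we also answer the following one:
$$\textit{How large can $\dF$ be in terms of $d_{GH}$ under a lower curvature bound?}$$

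Fix $n\ge2$, $K\in\R$ and $D>0$. Let $\Xc=\Xc(n,K,D)$ be the class of compact metric spaces $X$ of diameter at most $D$ such that $(X,d,\Hm^n)$ is an $\RCD(K,n)$ space. Subject to the diameter bound, $\Xc$ contains the $n$-dimensional Alexandrov spaces of curvature at least $K/(n-1)$ \cite{Pe,ZZ}, and the Riemannian $n$-manifolds with $\mathrm{Ric}\ge K$ and empty or convex boundary. Its members may have arbitrarily small volume.

A \emph{weight one structure} on $X\in\Xc$ is an integral $n$-current $T$ with $\|T\|=\Hm^n$. It makes $(X,d,T)$ an integral current space. We call $T$ an \emph{orientation} if $\partial T$ is supported in the boundary $\partial X$.

\begin{thma}
Every $X\in\Xc(n,K,D)$ has a weight one structure $T$ with $\mass(\partial T)\le C(n,K,D)$.
\end{thma}

\begin{thmb}
There is a constant $C=C(n,K,D)$ such that the following hold for all $X,Y\in\Xc(n,K,D)$.
\begin{enumerate}
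\item If $T$ and $S$ are orientations of $X$ and $Y$, then
$$\min_{\pm}\ \dF\big((X,d,T),(Y,d,\pm S)\big)\le C\,d_{GH}(X,Y).$$
\item If $T$ is the structure on $X$ constructed in Theorem A, then $Y$ has a weight one structure $S$ with $\mass(\partial S)\le C$ and
$$\dF\big((X,d,T),(Y,d,S)\big)\le C\,d_{GH}(X,Y).$$
\end{enumerate}
\end{thmb}

The linear rate cannot be improved, even for round spheres (Remark \ref{sharp}). For sequences we obtain the following.

\begin{corollary}\label{seq}
Let $X_j\in\Xc$ converge to $X$ in the Gromov--Hausdorff sense, with $\inf_j\Hm^n(X_j)>0$. Then there are weight one structures $T_j$ on $X_j$ and $T$ on $X$ with
$$\dF\big((X_j,d_j,T_j),(X,d,T)\big)\le C(n,K,D)\,d_{GH}(X_j,X).$$
If every $X_j$ has an orientation, then so does $X$, and $T_j$ and $T$ can be taken to be orientations.
\end{corollary}

Both theorems rest on a covering estimate in which the volume does not appear. Let $\bb(x,r)$ be $r^{-1}$ times the pointed Gromov--Hausdorff distance between $\bar B_r(x)$ and $\bar B_r(0)\subset\R^n$. Let $\Nc(A,r)$ be the least number of balls of radius $r$ needed to cover $A$.

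\begin{thmc}
Let $(X,d,\Hm^n)$ be an $\RCD(K,n)$ space, let $E\subset X$ have diameter at most $D$, and let $\delta>0$. Then for $0<r\le D$,
$$\Nc\big(\{x\in E:\bb(x,r)\ge\delta\},\,r\big)\le C(n,K,D,\delta)\,r^{1-n}.$$
In particular, $\Hm^{n-1}(\partial X)\le C(n,K,D)$ for all $X\in\Xc$.
\end{thmc}

We now describe the earlier work. For non-collapsing sequences of closed oriented manifolds, agreement of the two limits is due to Sormani and Wenger \cite{SW10} when $\mathrm{Ric}\ge0$, and to Matveev and Portegies \cite{MaP} when $\mathrm{Ric}\ge K$. For non-collapsed $\RCD$ spaces without boundary, Brena, Bru\`e and Pigati \cite{BBP} characterized orientability by currents and proved its stability, and Mondino and Perales \cite{MoP} proved agreement of the limits. Cavallucci, Marti, Mondino and Perales \cite{CMMP} showed that such a space, now possibly with boundary, has an orientation in our sense whenever its manifold part is orientable. Marti \cite{Ma} constructed fundamental classes modulo two on non-orientable metric manifolds. The convergence theorems just quoted give no rate. To our knowledge, Theorem B(1) is new even for closed Riemannian manifolds with a lower volume bound.

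Bru\`e, Naber and Semola \cite{BNS} proved codimension one estimates like Theorem C with constants that depend on a lower volume bound. For Alexandrov spaces, estimates independent of the volume are due to Li and Naber \cite{LN}. For manifolds with $\mathrm{Ric}\ge0$ in which \emph{every} unit ball has a definite volume deficit, Theorem C reduces after rescaling to the codimension one volume growth bound conjectured by Gromov. Kong and Zhu \cite{KZ} recently proved that bound by heat kernel methods, which we do not use.

\subsection*{Organization}
Section \ref{prelim} collects the results we quote. In Section \ref{cover} we prove Theorem C and show that one component of the almost Euclidean part fills nearly the whole space. Theorem A is proved in Section \ref{secA}. Theorem B and Corollary \ref{seq} are proved in Section \ref{secB}.

\section{Preliminaries}\label{prelim}

We may assume $K\le0$. The letters $C$ and $c$ denote positive constants that depend only on $n,K,D$ and on parameters already fixed. The constant $C_n$ depends only on $n$.

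\subsection{Spaces with Ricci Curvature Bounded Below}

An $\RCD(K,n)$ space $(X,d,\m)$ is proper and geodesic. With normalized measures, these spaces form a compact class under pointed measured Gromov--Hausdorff convergence. For $t\le s$ in a bounded range, the Bishop--Gromov inequality gives
\begin{equation}\label{BG}
\m(B_t(x))\ge c\,(t/s)^n\,\m(B_s(x)),\qquad \m(B_{s+t}(x)\setminus B_s(x))\le C\,(t/s)\,\m(B_s(x)).
\end{equation}
Thus changing $r$ by a bounded factor changes $\Nc(A,r)$ by a bounded factor. Counting disjoint balls in an annulus, we also get
\begin{equation}\label{sphere}
\Nc\big(\{y:d(x,y)=s\},\,t\big)\le C\,(s/t)^{n-1}.
\end{equation}

Suppose $\m=\Hm^n$. The following facts are in \cite{DG,MN}. Bishop's inequality $\Hm^n(B_s(x))\le Cs^n$ holds. Almost every point is \emph{regular}, that is, $\bb(x,s)\to0$ as $s\to0$. For each $\eps>0$, almost all of $X$ is covered by countably many sets that are $(1+\eps)$-bi-Lipschitz to subsets of $\R^n$. The boundary $\partial X$ is the closure of the set of points having the half-space $\R^n_+$ as a tangent cone, and the non-regular points outside $\partial X$ form a set of dimension at most $n-2$. A Gromov--Hausdorff limit of spaces in $\Xc$ with volumes bounded away from zero lies in $\Xc$.

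We parametrize minimizing geodesics on $[0,1]$ with constant speed. Part (1) below is the measure contraction property together with \cite{GRS}. Part (2) is a rescaled form of Deng's extension \cite[Theorem 1.1]{De} of a theorem of Colding and Naber \cite{CN}.

\begin{theorem}\label{geod}
Let $X\in\Xc$.
\begin{enumerate}
\item For each $x$ and almost every $y$ there is a unique geodesic $\gamma_{xy}$ from $x$ to $y$. For $t\in[\frac12,1]$, the image of $\Hm^n$ under $y\mapsto\gamma_{xy}(t)$ is at most $(1+C(1-t))\Hm^n$.
\item There is $\alpha=\alpha(n)>0$ such that, if $\gamma$ is a geodesic of length $\ell$ and $r<c\,\sigma\ell$, then
$$|\bb(\gamma(t),r)-\bb(\gamma(t'),r)|\le C\sigma^{-1}|t-t'|^\alpha\qquad\text{for }t,t'\in(\sigma,1-\sigma).$$
\end{enumerate}
\end{theorem}

\subsection{Model Balls}

We use the Reifenberg theorem in the following form. Part (1) comes from volume convergence and volume rigidity \cite{CC,DG}. Part (2) is the canonical Reifenberg theorem \cite{CJN,BNS,HP}.

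\begin{theorem}\label{reif}
For every $\eps>0$ there is $\delta=\delta(n,\eps)>0$ with the following property. Let $(X,d,\Hm^n)$ be $\RCD(K,n)$, with $Ks^2\ge-\delta$ and $\bb(x,s)<\delta$. Then:
\begin{enumerate}
\item For $y\in B_{s/2}(x)$ and $t\le s/2$ we have $\bb(y,t)<\eps$, $\Hm^n(B_t(y))\ge\frac12\omega_nt^n$ and $y\notin\partial X$.
\item There is a $C_n$-Lipschitz homeomorphism $u$ from $B_{s/2}(x)$ onto an open subset of $\R^n$ containing $B_{s/4}(0)$, with $u(x)=0$ and $\big||u(y)-u(y')|-d(y,y')\big|\le\eps s$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and Section 8]{BNS}}]\label{bdry}
For every $\delta>0$ there is $\delta'=\delta'(n,\delta)>0$ with the following property. Let $(X,d,\Hm^n)$ be $\RCD(-\delta',n)$, and let $B_{16}(p)$ be $\delta'$-close in the pointed Gromov--Hausdorff sense to $B_{16}(0)\subset\R^n_+$. Then:
\begin{enumerate}
\item $B_1(p)$ is homeomorphic to an open subset of $\R^n_+$.
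\item $C_n^{-1}t^{n-1}\le\Hm^{n-1}(\partial X\cap B_t(x))\le C_nt^{n-1}$ for $x\in\partial X\cap B_1(p)$ and $t<1$.
\item $\bb(y,t)<\delta$ whenever $y\in B_{1/2}(p)$ and $0<t<\frac12\dist(y,\partial X)$.
\end{enumerate}
\end{theorem}

Fix a metric $\mathbf d$ that induces pointed Gromov--Hausdorff convergence of proper geodesic spaces. Put
$$\hh(x,r)=\inf_{z\in\R^n_+}\mathbf d\big((X,d/r,x),(\R^n_+,z)\big),\qquad
\ee_k(x,r)=\inf_{(Y,y)}\mathbf d\big((X,d/r,x),(\R^k\times Y,(0,y))\big).$$
The point $z$ is arbitrary, so $\hh$ also vanishes on $\R^n$. Note that $\ee_0=0$. The functions $\bb$, $\hh$ and $\ee_k$ are continuous in $(x,r)$ and under pointed convergence of spaces.

\begin{corollary}\label{model}
For every $\delta>0$ there is $\delta_1=\delta_1(n,\delta)>0$ with the following property. If $(X,d,\Hm^n)$ is $\RCD(K,n)$, $Ks^2\ge-\delta_1$ and $\hh(x,s)\le\delta_1$, then $B_{3s}(x)$ is homeomorphic to an open subset of $\R^n_+$, and
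$$\Nc\big(\{y\in B_{3s}(x):\bb(y,t)\ge\delta\},\,t\big)\le C_n(s/t)^{n-1}\qquad\text{for }t\le2s.$$
\end{corollary}

\begin{proof}
Let $s=1$, and choose $z$ that almost realizes $\hh(x,1)$. If $z$ has height at least $10$, apply Theorem \ref{reif} to $B_{10}(x)$. Otherwise apply Theorem \ref{bdry} at scale $100$, at a point corresponding to the projection of $z$ to $\partial\R^n_+$. By part (3) of that theorem the set in question lies within $2t$ of $\partial X$, and part (2) bounds its covering number.
\end{proof}

\subsection{Splitting Maps}

Here the measure $\m$ is arbitrary.

\begin{definition}[\textbf{Splitting Map}]
A map $u:B_r(x)\to\R^k$ is \emph{$\xi$-splitting} if its components are harmonic and $C_n$-Lipschitz, and
$$r^2\fint_{B_r(x)}|\Hess u_a|^2\,d\m\le\xi,\qquad\fint_{B_r(x)}|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|\,d\m\le\xi\qquad\text{for all }a,b.$$
\end{definition}

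The next theorem combines the splitting theorem \cite{G1} with the results on splitting maps in \cite{BPS} and \cite[Section 3]{BNS}.

\begin{theorem}\label{split}
Let $1\le k\le n-1$.
\begin{enumerate}
\item If an $\RCD(0,n)$ space is isometric to $\R^k\times Y$, then $Y$ is a point or, with a suitable measure, an $\RCD(0,n-k)$ space.
\item For all $R,\xi>0$ there is $\zeta>0$ such that, if $X$ is $\RCD(-\zeta,n)$ and $\ee_k(p,1)\le\zeta$, then there is a $\xi$-splitting map $B_R(p)\to\R^k$.
\item Let $\xi_j\to0$, let $X_j$ be $\RCD(-\xi_j,n)$, and let $u_j$ be an $\R^k$-valued map with $u_j(x_j)=0$ that is $\xi_j$-splitting on $B_t(x_j)$ for all $t\in[1,1/\xi_j]$. Then a subsequence of $(X_j,x_j)$ converges to a product $\R^k\times Y$, and $u_j$ converges locally uniformly to the projection onto $\R^k$.
\end{enumerate}
\end{theorem}

Part (3) has the following consequence. For each $\eta>0$ there is $\xi>0$ such that, if $Ks^2\ge-\xi$, then
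\begin{equation}\label{toGH}
u\text{ is $\xi$-splitting on $B_t(x)$ for all }t\in[s,s/\xi]\quad\Longrightarrow\quad\ee_k(x,s)\le\eta.
\end{equation}
We also recall that an $\RCD(0,1)$ space other than a point is a line, a ray, a segment or a circle \cite{KL}.

\subsection{Integral Current Spaces}

Our notation for currents follows \cite{AK,SW}. The distance $\dF((X,d,T),(Y,d,S))$ is the infimum of $\mass(U)+\mass(V)$ over all isometric embeddings of $X$ and $Y$ in a complete metric space and all integral currents $U,V$ in that space with $T-S=U+\partial V$.

For $X\in\Xc$ the approximate tangent norms are Euclidean. Hence an integer rectifiable $n$-current $T$ on $X$ has weight one almost everywhere exactly when $\|T\|=\Hm^n$. In that case $\|T\|$ has positive lower density everywhere by \eqref{BG}, so $\mathrm{set}(T)=X$.

Let $R$ be a compactly supported integral $k$-current in $\ell^\infty$, and let $f,g$ be $L$-Lipschitz maps from $\ell^\infty$ to a Banach space. Pushing $[0,1]\times R$ forward by the linear homotopy gives an integral current $H(R)$. It is supported on the segments $[f(z),g(z)]$ with $z\in\spt R$, and it satisfies (see \cite{W})
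\begin{equation}\label{htpy}
g_\#R-f_\#R=\partial H(R)+H(\partial R),\qquad \mass(H(R))\le C(k)\,L^k\,\sup_{\spt R}|f-g|\ \mass(R).
\end{equation}
If the target is $\R^k$, then $H(R)=0$. In that case $f_\#R=g_\#R$ on every open set that misses the segments over $\spt\partial R$.

\section{Covering the Non-Euclidean Part Via Splitting Maps}\label{cover}

The main step towards Theorem C is the following packing estimate. Its proof passes to collapsed limits, so we allow an arbitrary measure.

\begin{theorem}\label{pack}
For every $\delta>0$ there are $\eta_0>0$ and $C_0$, depending only on $n$ and $\delta$, with the following property. Let $B_{r_i}(x_i)$ be disjoint balls in an $\RCD(-\eta_0,n)$ space $(X,d,\m)$, with $r_i\le1$ and with centers in a set of diameter at most $1$. If $\hh(x_i,s)\ge\delta$ for all $i$ and all $s\in[r_i,1]$, then $\sum_ir_i^{n-1}\le C_0$.
\end{theorem}

\subsection{Finding and propagating splittings}

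Two lemmas are needed. The first produces a line at all points outside a set that is negligible in codimension one.

\begin{lemma}\label{line}
Let $(Y,d,\m)$ be an $\RCD(0,N)$ space with $N\ge2$. Then $\lim_{r\to0}\ee_1(y,r)=0$ for $\Hm^{N-1}$-almost every $y\in Y$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $Z=\{y:\limsup_{r\to0}\ee_1(y,r)>\eta\}$. We must show that $\Hm^{N-1}(Z)=0$. Write $d_p=d(p,\cdot)$. By Laplacian comparison \cite{G2},
$$\nu_p=N\m-\mathbf\Delta(d_p^2/2)$$
is a nonnegative Radon measure. We claim that there is $a=a(N,\eta)>0$ such that
\begin{equation}\label{conc}
\limsup_{r\to0}\frac{r\,\nu_p(B_r(y))}{\m(B_r(y))}>a\,d(p,y)\qquad\text{for all }y\in Z\text{ and }p\ne y.
\end{equation}

Suppose the inequality fails for some $y\ne p$. Let $f=d_p^2/(2d(p,y))$, and for small $r$ let $v$ be the harmonic function on $B_r(y)$ with $v-f\in W^{1,2}_0(B_r(y))$. The maximum principle gives $|v-f|\le4r$. Hence, as $r\to0$,
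$$\fint_{B_r(y)}|\nabla(v-f)|^2\,d\m=-\fint_{B_r(y)}\langle\nabla f,\nabla(v-f)\rangle\,d\m\le\frac{4r\,|\mathbf\Delta f|(B_r(y))}{\m(B_r(y))}\le4a+o(1).$$
Also $|\nabla f|=1+O(r)$ almost everywhere on $B_r(y)$. By the gradient estimate for harmonic functions and Bochner's inequality tested against a cutoff function, $v$ is $C\sqrt a$-splitting on $B_{r/8}(y)$ for all small $r$. Let $\xi$ correspond to $\eta$ in \eqref{toGH}. If $a$ is small, then by \eqref{BG} the function $v$ is $\xi$-splitting on $B_t(y)$ for all $t\in[\xi r/8,r/8]$. Thus $\ee_1(y,\xi r/8)\le\eta$ for all small $r$, so $y\notin Z$. This proves \eqref{conc}.

Let $\vartheta(y)=\lim_{r\to0}r^{-N}\m(B_r(y))\in(0,\infty]$. By Bishop--Gromov this limit exists and is bounded away from zero on bounded sets. Suppose $y\in Z$, $\vartheta(y)>L$ and $s\le d(p,y)<2s$. By \eqref{conc} there are arbitrarily small $r$ with $\nu_p(B_r(y))\ge asLr^{N-1}$. The $5r$-covering lemma then gives
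\begin{equation}\label{annul}
\Hm^{N-1}\big(Z\cap\{\vartheta>L\}\cap(B_{2s}(p)\setminus B_s(p))\big)\le\frac{C\,\nu_p(B_{3s}(p))}{asL}.
\end{equation}
Letting $L\to\infty$, we find that $Z\cap\{\vartheta=\infty\}$ is $\Hm^{N-1}$-null.

Now let $\vartheta(p)<\infty$. Take a smooth compactly supported function $\chi\ge0$ on $[0,\infty)$ that equals $1$ on $[0,3]$. Since $s^{-N}\m(B_{ts}(p))\to\vartheta(p)t^N$ as $s\to0$, we have
$$\frac{\nu_p(B_{3s}(p))}{s^N}\le\frac1{s^N}\int\Big(N\chi\big(\tfrac{d_p}s\big)+\tfrac{d_p}s\chi'\big(\tfrac{d_p}s\big)\Big)d\m\ \longrightarrow\ N\vartheta(p)\int_0^\infty(t^N\chi)'\,dt=0.$$
Apply \eqref{annul} with $L$ smaller than the infimum of $\vartheta$ near $p$, and sum over dyadic annuli. Since $N>1$, this yields $\Hm^{N-1}(Z\cap B_s(p))=o(s^{N-1})$. But any set has positive upper $\Hm^{N-1}$-density at $\Hm^{N-1}$-almost all of its points \cite[2.10.19]{F}. So $Z\cap\{\vartheta<\infty\}$ is null as well.
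\end{proof}

The second lemma is the maximal function argument of \cite{BPS,BNS}. We include the proof to show that it needs no lower volume bound.

\begin{lemma}\label{prop}
For $1\le k\le n-1$ and $\xi\in(0,1)$ there is $\zeta=\zeta(n,\xi)>0$ with the following property. Let $X$ be $\RCD(-\zeta,n)$ with $\ee_k(p,1)\le\zeta$, and let finitely many points $x_i\in\bar B_1(p)$ and radii $r_i\in(0,1]$ be given. Then there are a $C_n$-Lipschitz map $u:B_{10/\xi}(p)\to\R^k$ and balls $B_{s_l}(z_l)$ with $\sum_ls_l^{n-1}\le\xi$ such that each index $i$ is of at least one of two types:
\begin{enumerate}
\item \emph{good}: $u$ is $\xi$-splitting on $B_t(x_i)$ for all $t\in[r_i,1/\xi]$;
\item \emph{exceptional}: $x_i\in B_{s_l}(z_l)$ and $r_i\le s_l$ for some $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=1/\xi$, and let $\beta>0$ be small. If $\zeta$ is small enough, Theorem \ref{split}(2) gives a $\beta$-splitting map $u$ on $B_{10R}(p)$. Suppose that
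\begin{equation}\label{maxf}
t\fint_{B_t(x_i)}|\Hess u|^2\,d\m\le\sqrt\beta\qquad\text{for all }t\in[r_i,4R].
\end{equation}
By the Poincar\'e inequality, the mean oscillation of $\langle\nabla u_a,\nabla u_b\rangle$ on $B_t(x_i)$ is at most $C\beta^{1/4}\sqrt t$ for $t\in[r_i,2R]$. These bounds are summable over dyadic scales. Hence $u$ is $C(n,R)\beta^{1/4}$-splitting on $B_t(x_i)$ for $t\in[r_i,R]$, and $i$ is good if $\beta$ is small.

For each remaining $i$, choose a radius $t_i$ at which \eqref{maxf} fails. From the balls $B_{t_i}(x_i)$, select disjoint ones $B_{t_l}(x_l)$ greedily in order of decreasing radius, and put $z_l=x_l$ and $s_l=2t_l$. Every remaining index is then exceptional. By \eqref{BG},
$$\sum_lt_l^{n-1}\le C(n,R)\sum_l\frac{\m(B_{t_l}(x_l))}{t_l\,\m(B_{10R}(p))}\le\frac{C(n,R)}{\sqrt\beta}\fint_{B_{10R}(p)}|\Hess u|^2\,d\m\le C(n,R)\sqrt\beta.$$
So $\sum_l s_l^{n-1}\le\xi$ if $\beta$ is small.
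\end{proof}

\subsection{The packing estimate}

\begin{proof}[Proof of Theorem \ref{pack}]
Fix $\delta$, and let $\eta\in(0,1]$. Call a finite family of disjoint balls $B_{r_i}(x_i)$ in an $\RCD(-\eta,n)$ space \emph{$(k,\eta)$-admissible} if $r_i\le1$, the set of centers has diameter at most $1$, and
$$\hh(x_i,s)\ge\delta\quad\text{and}\quad\ee_k(x_i,s)\le\eta\qquad\text{for all $i$ and all }s\in[r_i,1].$$
Let $P_k(\eta,\varrho)$ be the supremum of $\sum r_i^{n-1}$ over all such families, in all such spaces, whose radii are at least $\varrho$. By \eqref{BG} we have $\sum r_i^n\le C_n$, so $P_k(\eta,\varrho)\le C_n/\varrho<\infty$. For any such family and any ball $B_s(z)$ with $s\le\frac12$, rescaling by $1/(2s)$ shows that
\begin{equation}\label{scale}
\sum\{r_i^{n-1}:x_i\in B_s(z),\ r_i\le2s\}\le P_k(\eta,\varrho)\,(2s)^{n-1}.
\end{equation}
We prove by downward induction on $k=n-1,\dots,0$ that there are $\eta_k>0$ and $A_k<\infty$ with $P_k(\eta_k,\varrho)\le A_k$ for all $\varrho>0$. The case $k=0$ is the theorem.

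\smallskip
\emph{The case $k=n-1$.} Let $\xi\le2^{-n}$ and $\eta=\min\{\xi,\zeta(n,\xi)\}$. Apply Lemma \ref{prop} to an $(n-1,\eta)$-admissible family, with $p=x_1$. We claim that, for some choice of $\xi$ and $M$ depending only on $n$ and $\delta$, no point of $\R^{n-1}$ lies in more than $M$ of the balls $B_{r_i/2}(u(x_i))$ with $i$ good.

If not, there is a sequence of examples with $\xi\to0$, each with a set $I$ of good indices whose Euclidean balls share a point, and with $\#I\to\infty$. For distinct $i,l\in I$, disjointness gives
$$|u(x_i)-u(x_l)|\le\tfrac12(r_i+r_l)\le\tfrac12d(x_i,x_l).$$
Let $s\le1$ be the diameter of $\{x_i\}_{i\in I}$. Then $r_i\le s$ for all $i\in I$, and $\min_Ir_i/s\to0$ by \eqref{BG}. Rescale by $1/s$, and take as base point a center with the smallest radius. By Theorem \ref{split}, a subsequence converges to $(\R^{n-1}\times Y,x)$, and $u$ converges to the projection after a translation. The limit contains two points at distance $1$ whose projections are at distance at most $\frac12$. So $Y$ is not a point, and it is therefore a line, a ray, a segment or a circle. It follows that $\hh(x,t)\to0$ as $t\to0$. But $\hh(x,t)\ge\delta$ for all $t\in(0,1]$ by the choice of base point. This contradiction proves the claim.

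The Euclidean balls all lie in a ball of radius $C_n$, so the good indices contribute at most $C_nM$ to $\sum r_i^{n-1}$. By \eqref{scale}, the exceptional indices contribute at most $2^{n-1}\xi P_{n-1}(\eta,\varrho)$. Thus
$$P_{n-1}(\eta,\varrho)\le C_nM+\tfrac12P_{n-1}(\eta,\varrho),$$
which gives the required bound.

\smallskip
\emph{The inductive step.} Let $k\le n-2$, and suppose the assertion holds for $k+1$ but not for $k$. Then there are $\varrho_j>0$ with $P_j:=P_k(1/j,\varrho_j)\to\infty$. Choose $(k,1/j)$-admissible families in spaces $X_j$, with radii at least $\varrho_j$ and with $\sum r_i^{n-1}\ge P_j/2$. Discard the balls with $r_i>P_j^{-1/2}$, which contribute at most $C_nP_j^{1/2}$. For the remaining balls put
$$\mu_j=P_j^{-1}\sum_ir_i^{n-1}\delta_{x_i}.$$
Base each $X_j$ at one of the centers. A subsequence converges to an $\RCD(0,n)$ space $W=\R^k\times Y$, and $\mu_j$ converges to a compactly supported measure $\mu$ with $\mu(W)\ge\frac12$. We have $\hh(x,t)\ge\delta$ for $x\in\spt\mu$ and $t\le1$. By \eqref{scale}, $\mu(B_s(z))\le(2s)^{n-1}$ for $s\le\frac12$, so $\mu$ vanishes on $\Hm^{n-1}$-null sets.

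The space $Y$ is a point or is $\RCD(0,n-k)$ with $n-k\ge2$. The product of $\R^k$ with an $\Hm^{n-k-1}$-null set is $\Hm^{n-1}$-null. Hence Lemma \ref{line} shows that $\mu$ is concentrated on
$$G=\{x\in\spt\mu:\ \ee_{k+1}(x,s)\to0\text{ as }s\to0\}.$$

We first show that
\begin{equation}\label{zero}
\mu(B_s(x))=o(s^{n-1})\quad\text{as }s\to0,\qquad\text{for every }x\in G.
\end{equation}
Let $\xi\le2^{-n}$ be any number small enough for \eqref{toGH} to hold with $k+1$ and $\eta_{k+1}$. Let $p_j\in X_j$ converge to $x$. If $s$ is small, then $\ee_{k+1}(p_j,s)\le\zeta(n,\xi)$ for large $j$. Apply Lemma \ref{prop} at scale $s$ to the centers lying in $B_{s/2}(p_j)$. By \eqref{toGH}, the good balls form a $(k+1,\eta_{k+1})$-admissible family after rescaling by $1/s$. Their centers therefore have $\mu_j$-measure at most $A_{k+1}s^{n-1}/P_j$, which tends to zero. By \eqref{scale}, the exceptional centers have $\mu_j$-measure at most $2^{n-1}\xi s^{n-1}$. Hence $\mu(B_{s/2}(x))\le2^{n-1}\xi s^{n-1}$ for all small $s$, and \eqref{zero} follows.

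Next let $G_l=\{x\in G:\ee_{k+1}(x,t)\le\eta_{k+1}\text{ for all }t\le1/l\}$. Divide $\spt\mu$ into finitely many sets of diameter at most $1/l$, and apply the inductive hypothesis in $W$ itself at scale $1/l$. We find a constant $L_l$ such that, for $s\le1/l$, every $2s$-separated subset of $G_l$ has at most $L_ls^{1-n}$ points. For $\eps>0$ and $q\in\mathbb N$ consider the set
$$\{x\in G_l:\ \mu(B_{2s}(x))\le\eps s^{n-1}\text{ for all }s\le1/q\}.$$
Covering it by the $2s$-balls around a maximal $2s$-separated subset shows that its measure is at most $L_l\eps$. By \eqref{zero}, these sets increase to $G_l$ as $q\to\infty$. Since $\eps$ is arbitrary, $\mu(G_l)=0$. As $G=\bigcup_lG_l$, this contradicts $\mu(W)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\delta_1$ be given by Corollary \ref{model}, and let $\eta_0$ be given by Theorem \ref{pack} for $\delta_1$. Choose $r_0\in(0,D]$ with $Kr_0^2\ge-\min\{\delta_1,\eta_0\}$. For $x\in E$ put
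$$\rho(x)=\sup\{s\in(0,r_0]:\hh(x,s)<\delta_1\},\qquad\sup\emptyset=0.$$
If $\rho(x)>0$, then $\hh(x,\rho(x))\le\delta_1$. If $\rho(x)<r_0$, then $\hh(x,s)\ge\delta_1$ for all positive $s\in[\rho(x),r_0]$. Vitali's lemma gives points $x_i\in E$ with $\rho_i=\rho(x_i)>0$ such that the balls $B_{\rho_i}(x_i)$ are disjoint and
\begin{equation}\label{vit}
\text{each $x\in E$ with $\rho(x)>0$ lies in some $B_{3\rho_i}(x_i)$ with $\rho_i\ge\rho(x)/2$.}
\end{equation}
At most $C$ of the $\rho_i$ equal $r_0$. Divide $E$ into at most $C$ sets of diameter at most $r_0$. In each of them apply Theorem \ref{pack} at scale $r_0$, first to the balls $B_{\rho_i}(x_i)$ with $\rho_i<r_0$, and then to the $t$-balls around a maximal $2t$-separated subset of $\{\rho\le t\}$, where $t<r_0$. This gives
\begin{equation}\label{sum}
\sum_i\rho_i^{n-1}\le C,\qquad\Nc(\{\rho\le t\},t)\le Ct^{1-n}\quad\text{for }0<t\le D,
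\end{equation}
the case $t\ge r_0$ being trivial.

A point of $E$ with $\rho>r$ lies in a ball $B_{3\rho_i}(x_i)$ with $2\rho_i\ge r$. So by Corollary \ref{model} and \eqref{sum},
$$\Nc(\{x\in E:\bb(x,r)\ge\delta\},r)\le Cr^{1-n}+C_n\sum_i(\rho_i/r)^{n-1}\le Cr^{1-n}.$$
Finally, Theorem \ref{reif} shows that $\partial X\subset\{\bb(\cdot,r)\ge\delta(n)\}$ for all small $r$. This gives the bound on $\Hm^{n-1}(\partial X)$.
\end{proof}

\subsection{The main component of the almost Euclidean part}

Two orientations will be compared on the set where $\bb(\cdot,r)$ is small, and their relative sign could differ between components of this set. The next theorem shows that only one component matters. It is a quantitative form of the argument by which the regular set is shown to be connected in \cite{CN,De}.

\begin{theorem}\label{giant}
Let $X\in\Xc$, $\delta>0$ and $0<r\le D$. There is a set $\Omega$, either empty or a connected component of $G=\{x:\bb(x,r)<\delta\}$, such that
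$$\Nc(X\setminus\Omega,r)\le C(n,K,D,\delta)\,r^{1-n}.$$
\end{theorem}

\begin{proof}
Write $\m=\Hm^n$, and let $C_d$ be a doubling constant for $\m$ depending only on $n,K,D$. Let $\Omega_a$ be the components of the open set $G$. Say that $\Omega_a$ \emph{dominates} a ball $B$ if $\m(B\setminus\Omega_a)\le\m(B)/(4C_d)$. At most one component dominates a given ball. If $B_s(p)$ and $B_{2s}(p)$ are both dominated, then they are dominated by the same component.

We will choose a small $\tau\in(0,\frac1{10})$ and then a large $\Lambda\ge4$, both depending only on $n,K,D$. Let $\delta'$ be given by Theorem \ref{reif} for $\eps=\delta/2$. We may assume that $\Lambda r\le D$ and $K(\Lambda r)^2\ge-\delta'$, since otherwise $\Omega=\emptyset$ works. Put $F=\{\bb(\cdot,\Lambda r)\ge\delta'\}$. By Theorem C and Bishop's inequality,
\begin{equation}\label{Fsmall}
\Nc(F,r)\le Cr^{1-n},\qquad\m(F)\le Cr.
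\end{equation}
If $x\notin F$, then $\bb(\cdot,r)<\delta/2$ on $B_{\Lambda r/2}(x)$, and $\m(B_r(x))\ge cr^n$.

We claim that there is $c_0>0$ such that a ball $B=B_s(p)$ with $s\le2D$ is dominated whenever
\begin{equation}\label{few}
\m(F\cap B_{2s}(p))\le c_0\,\m(B_{2s}(p)).
\end{equation}
Choose $x,y\in B$ independently and uniformly, and let $\gamma=\gamma_{xy}$. For each $t\in[0,1]$ the point $\gamma(t)$ lies in $B_{2s}(p)$. Its law is at most $C\m/\m(B)$, by Theorem \ref{geod}(1) applied from the farther endpoint. Thus $\gamma(t)\in F$ with probability at most $Cc_0$.

Suppose that $x\notin F$ and that $\gamma(t_0)\notin G$ for some $t_0\in[\tau/2,1-\tau]$. Then $\gamma$ has length at least $\Lambda r/2$. If $\Lambda$ is large, Theorem \ref{geod}(2) applies with $\sigma=\tau/4$. It gives an interval of length $\kappa=\kappa(n,K,D,\delta,\tau)>0$ on which $\bb(\gamma(t),r)\ge\delta/2$, and hence on which $\gamma(t)\in F$. By Markov's inequality this event has probability at most $Cc_0/\kappa$. So, if $c_0$ is small, the points
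$$x'=\gamma(\tau(1-\tau)),\qquad y'=\gamma(1-\tau)$$
lie in a common component of $G$ with probability at least $1-\tau$.

In this paragraph the constants depend only on $n,K,D$. By Theorem \ref{geod}(1), the law of $(x,y')$ is at most $(1+C\tau)\,\m\otimes\m/\m(B)^2$. In particular, the geodesic from $y'$ to $x$ is almost surely unique, and so $x'=\gamma_{y'x}(1-\tau)$. A second application gives a bound of the same form for the law of $(x',y')$. Both points lie in $B^+=B_{(1+2\tau)s}(p)$, and $\m(B^+\setminus B)\le C\tau\,\m(B)$ by \eqref{BG}. Therefore
$$1-\tau\le(1+C\tau)\sum_a\frac{\m(\Omega_a\cap B^+)^2}{\m(B)^2}\le\max_a\frac{\m(\Omega_a\cap B)}{\m(B)}+C\tau.$$
For small $\tau$ this proves the claim.

Let $A$ be the set of $p\notin F$ for which \eqref{few} holds for every $s>0$. The maximal inequality and \eqref{Fsmall} give $\m(X\setminus A)\le Cr$. If $p\in A$, then a single component dominates all the balls $B_{2^{1-j}D}(p)$, $j\ge0$. For $j=0$ this ball is $X$, and for large $j$ it lies in the component of $p$. Hence $A$ lies in the component $\Omega$ that dominates $X$. If $A$ is empty, take $\Omega=\emptyset$. In both cases $\m(X\setminus\Omega)\le Cr$.

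Finally, if $x\notin\Omega\cup F$, then $B_r(x)$ is a connected subset of $G$. So it misses $\Omega$, and it has measure at least $cr^n$. Thus $\Nc(X\setminus(\Omega\cup F),r)\le Cr^{1-n}$, and \eqref{Fsmall} completes the proof.
\end{proof}

\section{The proof of Theorem A}\label{secA}

We first attach a current to each oriented open subset of $X\in\Xc$. We then cut $X$ along a small closed set whose complement is orientable.

\subsection{The current of an oriented open set}

The construction by local degrees in the next lemma is due to Basso, Marti and Wenger \cite{BMW}, and a general version for open manifolds is \cite[Theorem 1.1]{CMMP}. We give the short proof available in our setting. Write $\Fr U=\bar U\setminus U$.

\begin{lemma}\label{fund}
To each open set $U\subset X$ that is an oriented topological $n$-manifold one can assign an integer rectifiable current $\cur U$ with $\|\cur U\|=\Hm^n\rstr U$. The assignment commutes with restriction to open subsets, and reversing the orientation changes the sign. If $\Nc(\Fr U,t)\le Lt^{1-n}$ for all small $t$, then $\cur U$ is integral, $\spt\partial\cur U\subset\Fr U$, and $\mass(\partial\cur U)\le CL$.
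\end{lemma}

\begin{proof}
Let $\eps=\eps(n)$ be small. Fix disjoint compact sets $K_a$ that cover almost all of $X$, and Lipschitz maps $g_a:X\to\R^n$ that are $(1+\eps)$-bi-Lipschitz on $K_a$. Put $\varphi_a=(g_a|_{K_a})^{-1}$.

Let $x\in K_a\cap U$ be a regular point and a density point of $K_a$. Then $\dist(y,K_a)=o(d(x,y))$ as $y\to x$. Hence $|g_a(y)-g_a(x)|\ge d(x,y)/2$ near $x$, and for small $s$ the map $g_a$ distorts distances on $B_s(x)$ by at most $3\eps s$. Let $u$ be given by Theorem \ref{reif} at scale $s$. Then $g_a\circ u^{-1}$ distorts distances on $B_{s/4}(0)$ by at most $4\eps s$. As $\eps$ is small, it lies within $s/100$ of an isometry. So the local degree $\iota(x)$ of $g_a$ at $x$ is $\pm1$. The function $\iota$ is measurable, being a limit of degrees on small balls. Extend it by zero outside $U$, and put
$$\cur U=\sum_a\varphi_{a\#}\cur{\iota\circ\varphi_a}.$$
This current has weight one on $U$, and it behaves as stated under restriction and reversal.

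Let $\pi:X\to\R^n$ be Lipschitz, with $\pi_1$ compactly supported in $U$, and let $V=\{\pi_1\ne0\}$. Suppose $x$ is as above and $\pi\circ\varphi_a$ has an invertible differential $A$ at $g_a(x)$. Then
$$\pi(y)-\pi(x)=A(g_a(y)-g_a(x))+o(d(x,y)),$$
so $\pi$ has local degree $\iota(x)\operatorname{sgn}\det A$ at $x$. By the area formula, almost every fiber of $\pi$ in $V$ is a finite set of such points, and
$$\cur U(1,\pi_1,\dots,\pi_n)=\int_{\R^n}\deg(\pi,V,z)\,dz.$$
Since $\pi(\Fr V)\subset\{z_1=0\}$, the degree is constant on each of the half-spaces $\{\pm z_1>0\}$. It vanishes for large $z$, so the integral is zero.

Now let $\phi_t=\min\{1,(t^{-1}\dist(\cdot,X\setminus U)-1)_+\}$, with $\phi_t=1$ if $U=X$. Apply the last paragraph with $\pi_1=\phi_tf$, where $f$ is Lipschitz. The Leibniz rule gives
$$\partial(\cur U\rstr\phi_t)(f,\pi_2,\dots,\pi_n)=-\cur U(f,\phi_t,\pi_2,\dots,\pi_n).$$
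Thus $\partial(\cur U\rstr\phi_t)$ is supported within $2t$ of $\Fr U$. By Bishop's inequality its mass is at most $Ct^{-1}\cdot t^n\Nc(\Fr U,t)\le CL$. As $t\to0$, the currents $\cur U\rstr\phi_t$ converge to $\cur U$ in mass. The remaining assertions follow from the lower semicontinuity of mass.
\end{proof}

\subsection{Cutting the space}

\begin{lemma}\label{cut}
Every $X\in\Xc$ contains a closed set $Z_X$ such that $X\setminus Z_X$ is an orientable $n$-manifold and $\Nc(Z_X,t)\le C(n,K,D)\,t^{1-n}$ for $0<t\le D$.
\end{lemma}

\begin{proof}
Fix $\delta=\delta(n)$ for which Theorem \ref{reif} applies. We use the notation of the proof of Theorem C, with $E=X$. Let $Z_X$ be the closure of the union of the following sets: the points with no neighborhood homeomorphic to $\R^n$, the set $\{\rho=0\}$, and the spheres $\{d(x_i,\cdot)=3\rho_i\}$.

It suffices to bound the covering number for $t\le c$. The first set lies in $\{\bb(\cdot,t)\ge\delta\}$, to which Theorem C applies. The set $\{\rho=0\}$ and the spheres with $\rho_i\le t$ lie within $3t$ of $\{\rho\le t\}$, to which \eqref{sum} applies. By \eqref{sphere} and \eqref{sum}, the other spheres are covered by $C\sum_i(\rho_i/t)^{n-1}\le Ct^{1-n}$ balls of radius $t$.

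By \eqref{vit}, each component of the manifold $X\setminus Z_X$ meets some ball $B_{3\rho_i}(x_i)$. It misses the corresponding sphere, so it lies inside that ball. By Corollary \ref{model} it embeds in $\R^n$, and so it is orientable.
\end{proof}

\begin{proof}[Proof of Theorem A]
Orient $X\setminus Z_X$ and put $T=\cur{X\setminus Z_X}$. Since $\Hm^n(Z_X)=0$, Lemmas \ref{fund} and \ref{cut} show that $T$ is a weight one structure with $\mass(\partial T)\le C$. Note also that $\spt\partial T\subset Z_X$.
\end{proof}

\section{The proof of Theorem B}\label{secB}

We work at a scale $r$ proportional to $d_{GH}(X,Y)$. We first define a local degree for currents lying near $X\cup Y$. We then deform $T-S$ so that it vanishes wherever this degree is zero.

Below, $L=L(n)\ge1$ is a constant and $\theta=\theta(n,K,D)>0$ is small. Let $\delta\le\theta$ be given by Theorem \ref{reif} for the accuracy $\theta/100$. Let $\eps>d_{GH}(X,Y)$ and put $r=\eps/\delta$. Embed $X$ and $Y$ isometrically in $\ell^\infty$ at Hausdorff distance less than $\eps$. We write $|\cdot|$ for the norm of $\ell^\infty$ and $\BB_t(x)$ for its open balls.

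Any two weight one structures satisfy $\dF\le\Hm^n(X)+\Hm^n(Y)\le C$. In view of Theorem A, we may therefore assume that $100r\le D$ and $K(100r)^2\ge-\delta$.

Call a point of $X$ or of $Y$ \emph{$r$-regular} if $\bb(\cdot,100r)<\delta/2$ there, computed in its own space. If $x\in X$, $y\in Y$ and $|x-y|\le\eps$, then their $100r$-balls are at Hausdorff distance at most $3\eps$. Hence, within $\eps$ of an $r$-regular point, both $X$ and $Y$ contain a point with $\bb(\cdot,100r)<\delta$. In particular, $r$-regular points are at distance more than $40r$ from $\partial X\cup\partial Y$.

\subsection{Charts and local degrees}

\begin{definition}[\textbf{Chart}]
A \emph{chart} at $x\in\ell^\infty$ is a pair of $L$-Lipschitz maps $u:\ell^\infty\to\R^n$ and $\psi:\R^n\to\ell^\infty$ such that, for all $z\in\BB_{10r}(x)$,
\begin{equation}\label{chart}
|\psi(u(z))-z|+\big||u(z)|-|z-x|\big|\le L\big(\theta r+\dist(z,X\cup Y)\big).
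\end{equation}
\end{definition}

\begin{lemma}\label{charts}
For a suitable $L=L(n)$, every $r$-regular point $x$ has a chart for which $u$ is injective and open on $X\cap\BB_{10r}(x)$. The same holds with $Y$ in place of $X$.
\end{lemma}

\begin{proof}
Take $x_0\in X$ with $|x-x_0|\le\eps\le\theta r$ and $\bb(x_0,100r)<\delta$. Theorem \ref{reif} gives a map $u$ on $B_{50r}(x_0)$ with distortion at most $\theta r$. Extend it to a $C_n$-Lipschitz map on $\ell^\infty$. Let $A$ be a maximal $2\theta r$-separated subset of $B_{50r}(x_0)$. The inverse of $u|_A$ is $2$-Lipschitz, so it extends to a $2$-Lipschitz map $\psi:\R^n\to\ell^\infty$. At points of $A$ the left side of \eqref{chart} is at most $2\theta r$. Each $z\in\BB_{10r}(x)$ lies within $3\theta r+\dist(z,X\cup Y)$ of $A$, and \eqref{chart} follows.
\end{proof}

Call an integral $n$-current $R$ in $\ell^\infty$ \emph{tame at $x$} if its support is compact and lies within $\sqrt\theta\,r$ of $X\cup Y$, and $\spt\partial R$ misses $\BB_{10r}(x)$. We require $200L^2\sqrt\theta\le1$. Then the left side of \eqref{chart} is at most $r/(100L)$ on $\spt R\cap\BB_{10r}(x)$.

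For almost every $t<10r$, the current $R\rstr\BB_t(x)$ is integral and its boundary is supported in the sphere of radius $t$. We call such $t$ \emph{generic}. Apply the constancy theorem in $\R^n$ to $u_\#(R\rstr\BB_t(x))$ for a generic $t>9r$. Together with \eqref{chart}, this gives an integer $\deg_uR$ such that
\begin{equation}\label{deg}
u_\#(R\rstr\BB_t(x))=\deg_uR\cdot\cur{\R^n}\quad\text{on }B_{t-r/4}(0),\qquad\text{for all }t\in[2r,9r].
\end{equation}
This degree is additive in $R$ and depends only on $R\rstr\BB_{2r}(x)$.

\begin{lemma}\label{degree}
Let $(u,\psi)$ be a chart at $x$, and let $R$ be tame at $x$.
\begin{enumerate}
\item Let $\Phi:\ell^\infty\to\ell^\infty$ be Lipschitz and move the points of $\spt R$ by at most $\sqrt\theta\,r$. If $\Phi_\#R$ is tame at $x$, then $\deg_u\Phi_\#R=\deg_uR$.
\item Let $(u',\psi')$ be a chart at $x'$, where $|x-x'|\le r$. If $R$ is tame at $x'$, then $|\deg_{u'}R|=|\deg_uR|$.
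\item If $x$ is $r$-regular and, on $\BB_{10r}(x)$, the measure $\|R\|$ equals $\Hm^n\rstr X$ or $\Hm^n\rstr Y$, then $|\deg_uR|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R'=R\rstr\BB_t(x)$ for a generic $t\in(5r,6r)$.

(1) On $B_r(0)$ we have $u_\#((\Phi_\#R)\rstr\BB_{8r}(x))=(u\Phi)_\#R'$, because the points of $\spt R$ that are counted on only one side are mapped outside $B_r(0)$. The segments $[u(z),u\Phi(z)]$ with $z\in\spt\partial R'$ miss $B_r(0)$. So $(u\Phi)_\#R'=u_\#R'$ on $B_r(0)$ by \eqref{htpy}.

(2) We have $\BB_{4r}(x')\subset\BB_t(x)\subset\BB_{7r}(x')$. Moreover $|u'-u'\psi u|\le r/100$ on $\spt R'$, and $|u'|\ge3r$ on $\spt\partial R'$. If $z\in\spt R'$ and $|u'\psi u(z)|<r$, then $|z-x'|<2r$, and so $|u(z)|<4r$. By \eqref{htpy} and \eqref{deg}, the following currents therefore agree on $B_r(0)$:
$$\deg_{u'}R\cdot\cur{\R^n}=u'_\#R'=(u'\psi)_\#u_\#R'=\deg_uR\cdot(u'\psi)_\#\cur{B_{4r}(0)}.$$
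Thus $\deg_{u'}R$ is an integer multiple of $\deg_uR$. By symmetry the two have the same absolute value.

(3) By (2) we may use the chart of Lemma \ref{charts} for $X$ or for $Y$, as appropriate. Then $u$ is injective on $\spt R\cap\BB_{2r}(x)$. By the area formula, $u_\#(R\rstr\BB_{2r}(x))$ has multiplicity $\pm1$ almost everywhere on the nonempty open set $u(\spt R\cap\BB_r(x))$. This set lies in $B_{7r/4}(0)$, so \eqref{deg} gives the claim.
\end{proof}

By (2), the statement that $R$ \emph{has degree zero at $x$} does not depend on the chart.

\subsection{Filling a current of degree zero}

The next lemma is in the spirit of the deformation theorem of \cite{FF}. The deformation is a composition of local projections, as in Reifenberg's construction.

\begin{lemma}\label{fill}
Let $T$ and $S$ be weight one structures on $X$ and $Y$. Let $\Omega\subset X$ be a set of $r$-regular points at each of which $R=T-S$ is tame and has degree zero. If $\theta$ is small enough, then
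$$\dF\big((X,d,T),(Y,d,S)\big)\le Cr+Cr^n\,\Nc(X\setminus\Omega,r).$$
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $r$-separated subset of $\Omega$, with charts $(u_i,\psi_i)$. By \eqref{BG} we can divide the indices into classes $I_1,\dots,I_q$, with $q=q(n,K,D)$, so that points in the same class are at least $30r$ apart. Let $\chi_i:\ell^\infty\to[0,1]$ be $r^{-1}$-Lipschitz, equal to $1$ on $\BB_{4r}(x_i)$ and equal to $0$ outside $\BB_{5r}(x_i)$. Define
$$\sigma_k(z)=z+\sum_{i\in I_k}\chi_i(z)\big(\psi_i(u_i(z))-z\big),\qquad\Phi_k=\sigma_k\circ\dots\circ\sigma_1,\qquad R_k=\Phi_{k\#}R,$$
and let $R_0=R$. By \eqref{chart}, each $\sigma_k$ is $C_n$-Lipschitz and satisfies
$$|\sigma_k(z)-z|\le L\big(\theta r+\dist(z,X\cup Y)\big).$$
By induction, $\Phi_k$ moves the points of $X\cup Y$ by at most $((1+L)^k-1)\theta r$. We take $\theta$ so small that $(1+L)^q\theta\le\sqrt\theta$. Each $\sigma_k$ is the identity near $\spt\partial R$, so $\partial R_k=\partial R$. Thus every $R_k$ is tame at every $x_i$, and by Lemma \ref{degree}(1) it has degree zero there.

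Let $i\in I_k$. If $z\in\spt R_{k-1}$ and $\sigma_k(z)\in\BB_{3r}(x_i)$, then $z\in\BB_{4r}(x_i)$ and $|u_i(z)|<7r/2$. On $\BB_{4r}(x_i)$ we have $\sigma_k=\psi_iu_i$. Hence, on $\BB_{3r}(x_i)$,
$$R_k=\psi_{i\#}\Big(u_{i\#}\big(R_{k-1}\rstr\BB_{4r}(x_i)\big)\rstr B_{7r/2}(0)\Big)=0$$
by \eqref{deg}. The composition $\sigma_q\circ\dots\circ\sigma_{k+1}$ moves the points of $\spt R_k$ by at most $2\sqrt\theta\,r<r$. So $R_q$ vanishes on $\BB_{2r}(x_i)$ for every $i$.

The map $\Phi_q$ sends each point of $X\cup Y$ within $r/2$ of $\Omega$ into one of these balls. Every other point of $X\cup Y$ lies within $\eps$ of $X\setminus\Omega$. Bishop's inequality in $X$ and in $Y$ therefore gives
$$\mass(R_q)\le C\,\|R\|\big(\{\dist(\cdot,\Omega)>r/2\}\big)\le Cr^n\,\Nc(X\setminus\Omega,r).$$
Finally, apply \eqref{htpy} to the identity and $\Phi_q$. These maps agree on $\spt\partial R$, so $H(\partial R)=0$. Thus $R=R_q-\partial H(R)$, and $\mass(H(R))\le Cr\,\mass(R)\le Cr$.
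\end{proof}

\subsection{Matching the two structures}

\begin{proof}[Proof of Theorem B(1)]
At each $r$-regular point $x\in X$, both $T$ and $S$ are tame, and both have degree $\pm1$ by Lemma \ref{degree}(3). So there is exactly one sign $\varsigma(x)$ for which $T-\varsigma(x)S$ has degree zero at $x$. By Lemma \ref{degree}(2), $\varsigma$ is locally constant. Theorem \ref{giant}, applied with $\delta/2$ and $100r$, gives a connected or empty set $\Omega$ of $r$-regular points with $\Nc(X\setminus\Omega,r)\le Cr^{1-n}$. The sign is constant on $\Omega$, so Lemma \ref{fill} gives
$$\min_\pm\ \dF\big((X,d,T),(Y,d,\pm S)\big)\le Cr=C\eps/\delta.$$
Now let $\eps$ decrease to $d_{GH}(X,Y)$.
\end{proof}

For part (2) we carry the structure of $X$ over to $Y$.

\begin{lemma}\label{transfer}
Let $T$ be a weight one structure on $X$, and let $G$ be the open set of $r$-regular points $y\in Y$ with $\dist(y,\spt\partial T)>20r$. For $y\in G$, the ball $B_{20r}(y)\subset Y$ has exactly one topological orientation $o_y$ for which $T-\cur{B_{20r}(y)}$ has degree zero at $y$. There is a topological orientation of $G$ that agrees with $o_y$ near $y$ for every $y\in G$.
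\end{lemma}

\begin{proof}
By Theorem \ref{reif}, $B_{20r}(y)$ is a connected orientable manifold. By \eqref{sphere} and Lemma \ref{fund}, its two orientations give opposite integral currents, which are tame at all points within $r$ of $y$. Lemma \ref{degree}(3) now gives the first assertion.

Let $y,y'\in G$ with $d(y,y')\le r$. By Lemma \ref{degree}(2), $T-\cur{B_{20r}(y)}$ has degree zero at $y'$ as well. So the currents defined by $o_y$ and $o_{y'}$ have the same nonzero degree in a chart at $y'$. On the connected set $B_{10r}(y')$ we have $o_y=\pm o_{y'}$, and therefore $o_y=o_{y'}$ there. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
If $d_{GH}(X,Y)=0$, push $T$ forward by an isometry. Otherwise take $\eps=2d_{GH}(X,Y)$, and let $G$ be as in Lemma \ref{transfer}. Since $\spt\partial T\subset Z_X$, Theorem C and Lemma \ref{cut} show that $Y\setminus G$ is covered by at most $Cr^{1-n}$ open balls of radius $r$ in $Y$. Let $O$ be their union. By \eqref{sphere},
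$$\Nc(\Fr O,t)\le Cr^{1-n}(r/t)^{n-1}=Ct^{1-n}\qquad\text{for }t\le r.$$

Put $U=(O\setminus Z_Y)\cup(Y\setminus\bar O)$, a union of two disjoint open sets. Orient the first by Lemma \ref{cut}, and the second, which lies in $G$, by Lemma \ref{transfer}. Since $Y\setminus U\subset Z_Y\cup\Fr O$, Lemma \ref{fund} shows that $S=\cur U$ is a weight one structure with $\mass(\partial S)\le C$.

Let $\Omega=\{y\in Y:\dist(y,O)>20r\}$. For $y\in\Omega$, the orientation of $U$ agrees with $o_y$ on the connected set $B_{20r}(y)$. So $S-T$ is tame and has degree zero at $y$. Moreover $\Nc(Y\setminus\Omega,r)\le Cr^{1-n}$. Lemma \ref{fill}, with the roles of $X$ and $Y$ exchanged, gives $\dF\le Cr\le C\,d_{GH}(X,Y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{seq}]
The limit $X$ lies in $\Xc$, so the first assertion follows from Theorem B(2). For the second, by Theorem B(1) it suffices to find an orientation of $X$.

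Let $\delta'$ be given by Theorem \ref{reif} for the accuracy $\delta/2$. Let $U\subset X$ be the union of the balls $B_{s/2}(x)$ with $Ks^2\ge-\delta'$ and $\bb(x,s)<\delta'$. This is a manifold, and each of its compact subsets consists of $r$-regular points once $r$ is small. Apply Lemma \ref{transfer} to an orientation of $X_j$, with $X$ in the role of $Y$ and with $j$ large. Here $G$ is the set of all $r$-regular points, so each compact subset of $U$ has an orientable neighborhood. Thus no loop in $U$ reverses orientation, and $U$ is orientable.

We have $X\setminus U\subset\{\bb(\cdot,t)\ge\delta'\}$ for all small $t$. By Theorem C and Lemma \ref{fund}, $T=\cur U$ is a weight one structure with $\spt\partial T\subset X\setminus U$. The set $X\setminus(U\cup\partial X)$ consists of non-regular points, so it has dimension at most $n-2$. Since $\partial T$ is a rectifiable $(n-1)$-current, $\|\partial T\|$ vanishes on this set. Hence $\spt\partial T\subset\partial X$.
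\end{proof}

\begin{remark}\label{sharp}
The rate in Theorem B(1) is optimal. For $\lambda\in[1,2]$, let $X_\lambda$ be the round $n$-sphere of radius $\lambda$, with either orientation $T_\lambda$. Let $Q(\lambda)$ be the supremum of $T_\lambda(f,\pi_1,\dots,\pi_n)$ over all $1$-Lipschitz functions $f,\pi_1,\dots,\pi_n$. Since $\partial T_\lambda=0$, we may subtract a constant from $f$ and assume $|f|\le7$. These functions extend with the same bounds to any ambient metric space, where
$$|(U+\partial V)(f,\pi_1,\dots,\pi_n)|\le7\,\mass(U)+\mass(V).$$
By scaling, $Q(\lambda)=\lambda^{n+1}Q(1)$, and $Q(1)>0$. Therefore
$$\dF\big((X_1,d,T_1),(X_\lambda,d,T_\lambda)\big)\ge\tfrac17Q(1)(\lambda^{n+1}-1)\ge c(n)\,d_{GH}(X_1,X_\lambda).$$
\end{remark}

\end{document}
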